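\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tht}{\tilde\theta}
\newcommand{\thh}{\hat\theta}

\title{Globally Convergent Estimation of Spatially Dependent Parameters by Autosynchronization from One Species of a Reaction-Diffusion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given images of only the prey in a predator-prey reaction-diffusion system, the predator density and two spatially dependent parameters are recovered by autosynchronization. Kramer and Bollt found this effect numerically. Here a response system is constructed for which it is proved. The response takes no derivatives of the data and needs no good initial guess. The parameters need only be bounded and measurable, and they are recovered along every trajectory that does not approach the set of steady states. If the prey oscillates everywhere and the parameters have $s\le 2$ derivatives in $L^2$, the error at time $t$ and noise level $\delta$ is $O(t^{-s/4}+\delta^{s/(s+4)})$. No method achieves a better exponent of $\delta$.
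\end{abstract}

\section{Introduction}

A forecast from a PDE model requires its parameters and its present state, and observations rarely supply either in full. Synchronization \cite{PC90} offers a way to estimate both at once. Observations of a drive system
\[
\mathbf{u}_t=\mathbf{f}(\mathbf{u},\mathbf{p})
\]
are fed into a response system and into equations for its parameters,
\[
\mathbf{v}_t=\mathbf{g}(\mathbf{u},\mathbf{v},\mathbf{q}),\qquad \mathbf{q}_t=\mathbf{h}(\mathbf{u},\mathbf{v},\mathbf{q}).
\]
One speaks of autosynchronization \cite{P96} when $\mathbf{v}-\mathbf{u}\to0$ and $\mathbf{q}\to\mathbf{p}$.

Kramer and Bollt \cite{KB13} carried this idea to a plankton model whose parameters are functions of position. In their simulations, phytoplankton images alone reveal the zooplankton density and its growth and mortality rates. They left the proof of convergence open, and named noise, clouds and sparse sampling as obstacles. Their sequel \cite{KB17} treats clouds numerically. It also gives a fast-switching argument for the discretized model, which presupposes that an averaged network synchronizes.

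Convergence theorems exist for neighboring problems. Nudging recovers the states of dissipative PDEs \cite{AOT14}, and has an excitation theory for scalar parameters such as viscosity \cite{MSW26}. Model reference adaptive systems recover distributed parameters from the full state, under persistent excitation \cite{BSDR97} or coercivity \cite{KN21,KAN26}. Partial observations are admitted by K\"ugler \cite{K10} and by Boiger and Kaltenbacher \cite{BK16}. However, the excitation condition of \cite{BK16} requires the parameters to act directly on the observed component. In the plankton model they appear only in the unobserved equation, so that condition fails and the update law of \cite{BK16} never moves. Carleman estimates give uniqueness and stability for related inverse problems with data on one component \cite{BCGY09,LYC26}, but they do not give a response system.

The aim of this work is a response system for the problem of \cite{KB13} that provably converges. With perfect data one could try to solve the model equations for the unknowns, but this takes four spatial derivatives of the images. Our response, like that of \cite{KB13}, uses only their values. It differs from theirs in its coupling terms and in having two extra ODEs at each point. We prove global convergence without assuming persistent excitation, and we find the optimal dependence on noise. To our knowledge neither result was previously known for this problem.

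Several ingredients are borrowed. The extra ODEs are a pointwise version of the filtered transformation of Marino and Tomei \cite{MT92}. The state coupling is of high-gain type; see \cite{KBP20} for such observers in reaction-diffusion systems. The leakage term comes from Ioannou and Kokotovi\'c \cite{IK84}, and letting it vanish slowly to obtain strong convergence follows Halpern \cite{H67}. The main new step is an energy inequality showing that the pointwise filter still works under diffusion, although the Laplacian does not commute with the unknown parameters. Unique continuation then takes the place of an excitation hypothesis.

The paper is laid out as follows. We first introduce the drive and response systems and show that both stay bounded. Next we prove autosynchronization from exact phytoplankton data. Finally we allow imperfect images, derive an error bound, and show that its dependence on the noise is optimal.

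\section{The Parameter Estimation Method}\label{sec:method}

Let $\Omega\subset\R^n$ be a box or a bounded connected open set with smooth boundary. The drive system is the phytoplankton-zooplankton model of \cite{M02},
\begin{equation}\label{eq:drive}
\begin{aligned}
P_t&=d\triangle P+P(1-P)-f(P)Z,\qquad f(P)=\frac{P}{P+h},\\
Z_t&=\triangle Z+k(x)f(P)Z-m(x)Z .
\end{aligned}
\end{equation}
All diffusion equations in this paper carry zero-flux boundary conditions. The constants $d,h>0$ are known; in \cite{KB13}, $d=1$. We write
\[
\theta=(k,m),\qquad g(P)=(f(P),-1),
\]
so that the second reaction term is $\theta\cdot g(P)Z$.

Fix $R\ge1$ and a rectangle $K=[0,k_1]\times[m_0,m_1]$ with $m_0>0$. By a \emph{drive} we mean a solution of Eq \eqref{eq:drive} with measurable $\theta:\Omega\to K$, started at $t=-1$ from any data with $R^{-1}\le P\le R$ and $0\le Z\le R$. Observation begins at $t=0$. We call $(\Omega,d,h,K,R)$ the \emph{a priori data}. Until further notice, $c$ and $C$ are positive constants depending only on these.

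The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$. We let $A=-\triangle$ with zero-flux conditions and domain $H^2_N$, and put $\|u\|_s=\|(1+A)^{s/2}u\|$ for $s\in\R$. The supremum norm is $\|\cdot\|_\infty$. On a box, standard parabolic estimates are applied after even reflection.

\begin{lemma}\label{lem:drive}
There is $p_0>0$, depending only on the a priori data, such that every drive satisfies, for $t\ge0$,
\[
p_0\le P\le R,\qquad 0\le Z\le C,\qquad \max Z(\cdot,t)\le C\min Z(\cdot,t).
\]
For each $j\ge0$ and $p<\infty$, $\partial_t^j(P,Z)$ satisfies the boundary condition and is bounded in $W^{2,p}(\Omega)$, uniformly over drives and $t\ge0$.
\end{lemma}

\begin{proof}
Comparison gives $0<P\le R$ and $Z\ge0$. The Neumann heat kernel at a fixed positive time lies between two positive constants. So a nonnegative solution $w$ of a heat equation with bounded potential satisfies
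\begin{equation}\label{eq:harnack}
c\int_\Omega w(\cdot,t-1)\le w(x,t)\le C\int_\Omega w(\cdot,t-1).
\end{equation}
This applies to $Z$. Since $\frac{d}{dt}\int(k_1P+Z)\le C-m_0\int(k_1P+Z)$, we get $Z\le C$, which is also clear on $[-1,0]$. Hence Eq \eqref{eq:harnack} applies to $P$ as well.

We can therefore fix $\varepsilon_0>0$ with $\min P(\cdot,0)\ge\varepsilon_0$, so small that $\min P(\cdot,t)\le\varepsilon_0$ implies $P\le1$ and $k_1f(P)\le m_0/2$ throughout $\Omega$. Suppose $\min P(\cdot,t_2)<\varepsilon_0$, and let $t_1$ be the last earlier time at which the minimum equals $\varepsilon_0$. On $[t_1,t_2]$ we have $Z\le Ce^{-m_0(t-t_1)/2}$ and $P_t\ge d\triangle P-ZP/h$. Thus $P(\cdot,t_2)\ge\varepsilon_0e^{-2C/(hm_0)}=:p_0$.

Because $\theta$ does not depend on $t$, the equations may be differentiated repeatedly in $t$, using difference quotients. Parabolic $L^p$ estimates on nested time intervals then give the last claim.
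\end{proof}

We will also use that bounded solutions with $P\ge p_0$ are real analytic in $t$ with values in $C(\overline\Omega)^2$. This holds for semilinear equations with a sectorial linear part and an analytic nonlinearity \cite[\S3.4]{H81}.

The data are a measurable function $Q(x,t)$ with
\[
p_0\le Q\le R,\qquad \|Q(\cdot,t)-P(\cdot,t)\|\le\delta\le1\quad(t\ge0).
\]
The first condition can be arranged by clipping. For the estimates $\hat P$, $\hat Z$ and $\thh=(\hat k,\hat m)$ we form the response system
\begin{equation}\label{eq:response}
\begin{aligned}
\hat P_t&=d\triangle\hat P+Q(1-Q)-f(Q)\hat Z+\kappa(Q-\hat P),\\
\hat Z_t&=\triangle\hat Z+\thh\cdot g(Q)\hat Z-\ell f(Q)(Q-\hat P)+\psi\cdot\thh_t,
\end{aligned}
\end{equation}
with the filter and parameter equations
\begin{equation}\label{eq:update}
\begin{aligned}
\psi_t&=-\lambda\psi+g(Q)\hat Z,\\
\thh_t&=-\gamma\,\psi\,\frac{Q-\hat P}{f(Q)}-\sigma(t)(\thh-\theta_0)-(\thh-\Pi\thh).
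\end{aligned}
\end{equation}
Here $\Pi$ is the nearest-point projection onto $K$, the initial guess $\theta_0:\Omega\to K$ is any measurable function, and the leakage $\sigma(t)\in[0,1]$ is measurable. Initially $\psi=0$ and $\thh=\theta_0$, while $\hat P$ and $\hat Z$ are any functions in $H^1\cap C(\overline\Omega)$ with values in $[0,R]$. The coupling strengths are
\[
\kappa=(1+d)\lambda,\qquad \ell=2d\lambda^2/b_0^2,\qquad b_0=f(p_0).
\]
Throughout, \emph{the gains satisfy $\lambda\ge\lambda_0$ and $0<\gamma\le\gamma_0(\lambda)$}. The thresholds depend only on the a priori data and are fixed in the proofs of Lemmas \ref{lem:bounded} and \ref{lem:energy}. The errors are denoted by
\[
e=P-\hat P,\qquad z=\hat Z-Z,\qquad \tht=\thh-\theta,\qquad \nu=Q-P,
\]
and $C_\lambda$ is a constant that may also depend on $\lambda$.

\begin{lemma}\label{lem:bounded}
The response exists for all $t\ge0$, and $\hat P,\hat Z,\psi,\thh,\thh_t$ are bounded by $C_\lambda$. There is a quadratic form $V$, comparable to $\|z\|^2+\lambda^2\|e\|^2$, such that
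\begin{equation}\label{eq:V}
V'\le-2V+C_\lambda\big(\|\tht\|^2+\|\thh_t\|^2+\delta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
After substituting for $\thh_t$, the system is semilinear with locally Lipschitz nonlinearities. It has a unique solution for as long as that solution stays bounded, and locally in time $e,z\in H^1_tL^2\cap L^2_tH^2_N$. Work on the maximal initial interval on which
\begin{equation}\label{eq:boot}
\gamma\|\psi\|_\infty(R+\|\hat P\|_\infty)\le b_0 .
\end{equation}
Since $(\thh-\Pi\thh)\cdot(\thh-\theta_0)\ge0$, we have there
\[
\tfrac12\partial_t|\thh-\Pi\thh|^2\le|\thh-\Pi\thh|-|\thh-\Pi\thh|^2 .
\]
So $|\thh-\Pi\thh|\le1$ and $|\thh|+|\thh_t|\le C$. The state errors satisfy
\[
e_t+dAe+\kappa e=f(Q)z+F_1,\qquad z_t+Az+\ell f(Q)e=F_2,
\]
where $|F_1|\le C\lambda|\nu|$ and $|F_2|\le C(|z|+|\tht|+|\psi\cdot\thh_t|+\lambda^2|\nu|)$.

Put $E=\lambda e$, $L=\ell/\lambda^2$ and $V=\|z\|^2+L\|E\|^2-2\varepsilon\ip{E}{z}$. Using $b_0\le f(Q)\le1$, we compute
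\begin{align*}
\tfrac12V'\le{}&-\|\nabla z\|^2-dL\|\nabla E\|^2+\varepsilon(1+d)\ip{\nabla E}{\nabla z}\\
&-\lambda\Big((1+d-\varepsilon)L\|E\|^2-\varepsilon(1+d)\ip{E}{z}+\varepsilon b_0\|z\|^2\Big)\\
&+\lambda\ip{F_1}{LE-\varepsilon z}+\ip{F_2}{z-\varepsilon E}.
\end{align*}
Fix $\varepsilon>0$, independent of $\lambda$, so small that the first line is nonpositive and that $V$ and the bracket are positive definite. For large $\lambda$, Young's inequality gives
\begin{equation}\label{eq:V0}
V'\le-c\lambda V+C\lambda^{-1}\big(\|\tht\|^2+\|\psi\cdot\thh_t\|^2\big)+C\lambda^3\delta^2 .
\end{equation}
Also $(\|\psi\|^2)'\le-\lambda\|\psi\|^2+C\lambda^{-1}(1+V)$. Adding the two inequalities shows that $V+\|\psi\|^2\le C_\lambda$ for large $\lambda$.

Now $e$ and $z$ solve heat equations with sources bounded by $C_\lambda(1+|e|+|z|+|\psi|)$, and $\sup_t\|\psi\|_{L^q}\le C(1+\sup_t\|z\|_{L^q})$ for every $q$. Duhamel's formula upgrades a uniform $L^q$ bound to a uniform $L^{q'}$ bound whenever $0\le1/q-1/q'<2/n$. After finitely many steps, $|e|+|z|+|\psi|\le C_\lambda$.

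This bound does not depend on $\gamma$. For $\gamma\le\gamma_0(\lambda)$ the left side of Eq \eqref{eq:boot} is therefore at most $b_0/2$, so the interval is $[0,\infty)$. Finally, Eq \eqref{eq:V} follows from Eq \eqref{eq:V0}.
\end{proof}

\section{Results and Proofs of Autosynchronization from One Species}\label{sec:exact}

The data must move if both parameters are to be found. Indeed, a steady state determines at most the combination $kf(P)-m$ at each point. We measure motion by the observable quantity
\[
\mu(t)=\max_{t-1\le t'\le t}\|P(\cdot,t')-P(\cdot,t)\|_\infty\quad(t\ge1),
\]
with $\mu=0$ for $t<1$. The leakage is generated from a measurable gate $\rho(t)\in[0,1]$ by
\begin{equation}\label{eq:gate}
\sigma(t)=\frac{\rho(t)}{1+\int_0^t\rho}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a nondecreasing function $\Phi:[0,\infty)\to[0,1]$, positive on $(0,\infty)$ and depending only on the a priori data and the gains, with the following property. Take any drive, let $Q=P$, and let $\sigma$ be given by Eq \eqref{eq:gate}. Suppose that $\rho(t)\le B\,\Phi(\mu(t))$ for some constant $B$ and all large $t$. Then
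\[
\|\hat P-P\|_\infty+\|\hat Z-Z\|_\infty\to0\qquad(t\to\infty).
\]
If moreover $\int_0^\infty\rho=\infty$, then $\hat k\to k$ and $\hat m\to m$ in $L^p(\Omega)$ for every $p<\infty$. In particular, states and parameters converge in each of these cases:
\begin{enumerate}
\item[(a)] $\rho\equiv1$, and no steady state is a limit point of the drive as $t\to\infty$;
\item[(b)] $\rho$ is the indicator of $\{\mu\ge\varepsilon\}$, where $0<\varepsilon<\limsup\mu$;
\item[(c)] $\rho=\Phi(\mu)$, and $\|P_t\|_\infty$ does not tend to zero.
\end{enumerate}
\end{theorem}

In case (a), $\sigma=1/(1+t)$ and the response is entirely local. In case (c), a single response system serves every drive that does not approach the set of steady states.

The proof takes four lemmas. The first two allow noisy data and any leakage, because they are used again in Section \ref{sec:noise}. Put
\[
b=f(P),\qquad y=e/b,\qquad v=\theta_0-\theta,\qquad D=\partial_t+\lambda,\qquad \omega(t)=\exp\int_0^t\sigma .
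\]
Let $\xi$ solve $D\xi=z$ with $\xi(0)=0$, and define the dissipation
\[
\mathcal D=\|y\|^2+\|\xi\|^2+\|\thh-\Pi\thh\|^2 .
\]

\begin{lemma}\label{lem:energy}
With constants depending on the a priori data and the gains, for all $T\ge0$,
\begin{equation}\label{eq:energy}
\omega(T)\|\tht(T)\|^2+\int_0^T\omega\big(\sigma\|\tht\|^2+c\,\mathcal D\big)
\le C+\int_0^T\omega\big(2\sigma\ip{\tht}{v}+C\delta\|\tht\|+C\delta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\psi\cdot\tht$. By Lemma \ref{lem:bounded}, $|(Q-\hat P)/f(Q)-y|\le C_\lambda|\nu|$. Convexity of $K$ gives $\tht\cdot(\thh-\Pi\thh)\ge|\thh-\Pi\thh|^2$. Hence Eq \eqref{eq:update} yields
\[
(\omega\|\tht\|^2)'\le\omega\Big(-2\gamma\ip{r}{y}-\sigma\|\tht\|^2+2\sigma\ip{\tht}{v}-2\|\thh-\Pi\thh\|^2+\gamma C_\lambda\delta\|\tht\|\Big).
\]
Write $[u]^2=\int_0^T\omega\|u\|^2$, and let $N$ denote any quantity of the form $C_\lambda(1+[\nu])$. It suffices to prove
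\begin{equation}\label{eq:passive}
\int_0^T\omega\ip{r}{y}\ge c\big([y]^2+[\xi]^2\big)-N^2 .
\end{equation}
In proving this, $c$ and $C$ remain independent of $\lambda$.

\emph{Step 1: a formula for $r$.} Let $a=\theta\cdot g(P)$. By Lemma \ref{lem:drive}, the functions $a$, $a_t$, $b_t$, $\nabla b$ and
\[
b_t-d\triangle b=f'(P)\big(P(1-P)-bZ\big)-df''(P)|\nabla P|^2
\]
are bounded by $C$. The filter equation gives $Dr=\tht\cdot g(Q)\hat Z+\psi\cdot\thh_t$. The error equations can therefore be written
\begin{equation}\label{eq:yz}
Dy+d(A+\lambda)y=z+u,\qquad Dz+(A-\lambda)z+\ell b^2y=Dr+az+w,
\end{equation}
where $|u|\le C(|y|+|\nabla y|)+C_\lambda|\nu|$ and $|w|\le C_\lambda|\nu|$. Note that $y\in L^2(0,T;H^2_N)$, because $b$ has zero normal derivative.

Define $\zeta,\bar u,\bar w$ by
\[
D\zeta=y,\qquad D\bar u=u,\qquad D\bar w=a_t\xi-\ell(b^2)_t\zeta-w,
\]
with $\zeta(0)=0$, $\bar u(0)=y(0)$ and $\bar w(0)=-z(0)$. Then
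\begin{equation}\label{eq:xi}
\xi=y+d(A+\lambda)\zeta-\bar u,\qquad r=z+(A-\lambda)\xi+\ell b^2\zeta-a\xi+\bar w .
\end{equation}
Indeed, in each identity the two sides agree at $t=0$, and by Eq \eqref{eq:yz} they have the same image under $D$. Substituting for $z$ and $(A-\lambda)\xi$ gives, in the dual of $H^2_N$,
\begin{equation}\label{eq:r}
r=\Big\{y_t+\big((1+d)A+d\lambda\big)y+M\zeta\Big\}-(A-\lambda)\bar u-(u+a\xi-\bar w),
\end{equation}
where $M=d(A^2-\lambda^2)+\ell b^2$.

\emph{Step 2: the principal terms.} Put
\[
|\zeta|_*^2=\|A\zeta\|^2+\lambda^2\|\zeta\|^2,\qquad X^2=\int_0^T\omega|\zeta|_*^2,\qquad Y^2=[\nabla y]^2+\lambda[y]^2 .
\]
The operator $M$ is symmetric. The choice of $\ell$ gives $\ip{M\zeta}{\zeta}\ge d|\zeta|_*^2$ and $|\ip{M_t\zeta}{\zeta}|\le C|\zeta|_*^2$. Moreover,
\[
\ip{M\zeta}{y}=\tfrac12\tfrac{d}{dt}\ip{M\zeta}{\zeta}+\lambda\ip{M\zeta}{\zeta}-\tfrac12\ip{M_t\zeta}{\zeta}.
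\]
Integrate by parts in time and use $0\le\omega'\le\omega$. For large $\lambda$, the terms in braces in Eq \eqref{eq:r} contribute to $\int_0^T\omega\ip{r}{y}$ at least
\begin{equation}\label{eq:principal}
c(Y^2+\lambda X^2)+\tfrac d2\,\omega(T)|\zeta(T)|_*^2-C .
\end{equation}

\emph{Step 3: the remaining terms.} For $\lambda\ge2$, differentiating $\omega\|\phi\|^2$ gives, for any $\phi\in H^1(0,T;L^2)$,
\[
\omega(T)\|\phi(T)\|^2+\lambda[\phi]^2\le\|\phi(0)\|^2+2\lambda^{-1}[D\phi]^2 .
\]
Since $[u]\le CY+N$, this and Eq \eqref{eq:xi} give in turn
\begin{gather*}
\lambda[\bar u]\le CY+N,\qquad \omega(T)\|\bar u(T)\|^2\le C\lambda^{-1}Y^2+N^2,\\
[\xi]\le C(\lambda^{-1/2}Y+X)+N,\qquad [\bar w]\le C(\lambda^{-1/2}Y+X)+N .
\end{gather*}
Consequently $|\int_0^T\omega\ip{u+a\xi-\bar w}{y}|\le(CY+CX+N)\lambda^{-1/2}Y$.

For the term containing $A\bar u$, we use $y=D\zeta$ and move the time derivative onto $\bar u$:
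\[
\int_0^T\omega\ip{\bar u}{(A-\lambda)y}
=\omega(T)\ip{\bar u(T)}{(A-\lambda)\zeta(T)}+\int_0^T\omega\ip{(2\lambda-\sigma)\bar u-u}{(A-\lambda)\zeta}.
\]
As $\|(A-\lambda)\zeta\|\le|\zeta|_*$, its absolute value is at most
\[
\tfrac d2\,\omega(T)|\zeta(T)|_*^2+C\lambda^{-1}Y^2+N^2+(CY+N)X .
\]
Combining these bounds with Eq \eqref{eq:principal},
\[
\int_0^T\omega\ip{r}{y}\ge(c-C\lambda^{-1/2})(Y^2+\lambda X^2)-N^2 .
\]
For $\lambda\ge\lambda_0$, this and the bound on $[\xi]$ give Eq \eqref{eq:passive}.
\end{proof}

From here on the gains are fixed, and constants may depend on them. Next we show that the dissipation controls the parameter error in a weak sense.

\begin{lemma}\label{lem:observe}
Let $I=[t-\tau,t]\subset[0,\infty)$, and let $\chi\in C^2(I;H^2_N)$ vanish near the endpoints of $I$. Then
\[
\Big|\Big\langle\tht(t),\int_Ig(P)Z\chi\Big\rangle\Big|^2\le C_\tau\|\chi\|_{C^2(I;H^2_N)}^2\int_I(\mathcal D+\sigma^2+\delta^2).
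\]
\end{lemma}

\begin{proof}
By Eq \eqref{eq:update},
\begin{equation}\label{eq:speed}
\|\thh_t\|^2\le C(\mathcal D+\sigma^2+\delta^2).
\end{equation}
The function $\hat a=\thh\cdot g(P)$ and its time derivative are bounded, and Eq \eqref{eq:response} gives
\[
\tht\cdot g(P)Z=z_t+Az-\hat az+\ell b^2y-\psi\cdot\thh_t+O(|\nu|).
\]
Multiply by $\chi$ and integrate over $\Omega\times I$. With $H=-\chi_t+A\chi-\hat a\chi$, the terms containing $z=D\xi$ become
\[
\int_I\ip{z}{H}=\int_I\ip{\xi}{\lambda H-H_t}.
\]
This and the other terms obey the stated bound, by Cauchy--Schwarz and Eq \eqref{eq:speed}. On $I$, the function $\tht$ differs from $\tht(t)$ by at most $\int_I\|\thh_t\|$ in $L^2$, and Eq \eqref{eq:speed} controls this too.
\end{proof}

The next lemma says that motion somewhere forces motion almost everywhere. Its proof assembles known unique continuation arguments: the density argument of \cite{FG92}, a time-independent Carleman weight as in \cite{EV03}, and the Hermite expansion of \cite{E00}. We give the details because the two diffusivities may differ.

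\begin{lemma}\label{lem:uc}
Let $(P,Z)$ solve Eq \eqref{eq:drive} for all $t\in\R$, with measurable $\theta:\Omega\to K$ and with the bounds of Lemma \ref{lem:drive}. Suppose $P_t\not\equiv0$. Then $Z>0$, and for almost every $x$ the function $P(x,\cdot)$ is constant on no interval.
\end{lemma}

\begin{proof}
If $Z$ vanishes at one point, then $Z\equiv0$ by Eq \eqref{eq:harnack} and uniqueness. Comparison with the logistic ODE from arbitrarily early times then gives $P\equiv1$, which is excluded.

By analyticity, if $P(x,\cdot)$ is constant on an interval then it is constant on $\R$. Suppose the set $S$ of such $x$ has positive measure. On $S\times\R$ we have $P_t=P_{tt}=0$. The weak derivatives of a Sobolev function vanish almost everywhere on its zero set, so $\triangle P_t=0$ almost everywhere on $S\times\R$. Differentiating the prey equation in $t$ gives $Z_t=0$ there too. Thus $W=(P_t,Z_t)/\cosh t$ vanishes almost everywhere on $S\times\R$. It lies in $L^2(\Omega\times\R)$ together with $W_t$, $\nabla W$ and $\nabla^2W$, and
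\begin{equation}\label{eq:W}
|\triangle W_i-c_i\partial_tW_i|\le C|W|,\qquad c_1=1/d,\quad c_2=1 .
\end{equation}

Place the origin at a density point of $S$ in $\Omega$, and let $I(r)=\int_{B_r\times\R}|W|^2$. Test Eq \eqref{eq:W} with $W_i$ times a squared spatial cutoff. The time derivative integrates to zero, leaving $r^2\int_{B_r\times\R}|\nabla W|^2\le CI(2r)$. The H\"older and Sobolev inequalities at each time then give, for a fixed $q>2$,
\[
I(r)\le C\big(|B_r\setminus S|/|B_r|\big)^{1-2/q}I(2r).
\]
The factor tends to zero with $r$. Hence $I(r)$ and $\int_{B_r\times\R}|\nabla W|^2$ vanish faster than every power of $r$.

Now let $u$ have the regularity of $W_i$, with spatial support in a compact subset of $\R^n\setminus\{0\}$, and put $F=\triangle u-c_iu_t$. Let $\beta\in\frac14+\frac12\mathbf N$ and $\alpha=2\beta+n/2>2$. We claim that
\begin{equation}\label{eq:carleman}
(\alpha-1)(\alpha-2)\iint|x|^{-2\alpha}u^2\le\iint|x|^{4-2\alpha}F^2 .
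\end{equation}
To see this, write $s=e^\tau$ and set
\[
U(X,\tau,t)=s^{-\beta}u(\sqrt sX,t-c_is),\qquad G(X,\tau,t)=s^{1-\beta}F(\sqrt sX,t-c_is).
\]
Then $U_\tau+(\beta-\mathcal N)U=G$, where $\mathcal N=-\triangle_X+\frac12X\cdot\nabla_X$. In $L^2(e^{-|X|^2/4}dX)$ the Hermite polynomials diagonalize $\mathcal N$, with eigenvalues $0,\frac12,1,\dots$. These are at distance at least $\frac14$ from $\beta$. A Fourier transform in $\tau$ therefore gives $\|U\|^2\le16\|G\|^2$ in $L^2(e^{-|X|^2/4}dX\,d\tau\,dt)$. Changing variables and integrating in $s$,
\[
\|U\|^2=4^\alpha\Gamma(\alpha)\iint|x|^{-2\alpha}u^2,\qquad
\|G\|^2=4^{\alpha-2}\Gamma(\alpha-2)\iint|x|^{4-2\alpha}F^2 .
\]
This proves Eq \eqref{eq:carleman}.

Take any $r$ with $B_{3r}\subset\Omega$, and a cutoff $\eta(x)$ supported in $B_{2r}$ and equal to $1$ on $B_r$. The rapid vanishing at the origin lets us apply Eq \eqref{eq:carleman} to $\eta W_i$, by removing a shrinking ball. Sum over $i$ and use Eq \eqref{eq:W}. For large $\alpha$ the zeroth-order term is absorbed, so
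\[
\alpha^2r^{-2\alpha}I(r)\le\alpha^2\iint|x|^{-2\alpha}|\eta W|^2\le C_r\,r^{-2\alpha}.
\]
Letting $\alpha\to\infty$ gives $W=0$ on $B_r\times\R$. The argument can be repeated at any point of this ball. A chain of balls gives $W\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Phi}
There is a nondecreasing $\Phi:[0,\infty)\to[0,1]$, positive on $(0,\infty)$ and depending only on the a priori data and the gains, such that whenever $Q=P$ and $t\ge1$,
\[
J(t):=t^{-2}+\int_{t-1}^t(\mathcal D+\sigma^2)\ \ge\ \Phi\big(\min\{\mu(t),\|\tht(t)\|_{-2}\}\big).
\]
\end{lemma}

\begin{proof}
Set $\Phi(0)=0$. For $\varepsilon>0$, let $\Phi(\varepsilon)$ be the smaller of $1$ and the infimum of $J(t)$ over all drives, responses, leakages and times with $\mu(t)\ge\varepsilon$ and $\|\tht(t)\|_{-2}\ge\varepsilon$. Only positivity needs proof.

Suppose $J_j(t_j)\to0$ along a sequence of such configurations. Then $t_j\to\infty$. By Lemma \ref{lem:drive}, along a subsequence the drives shifted by $t_j$ converge locally uniformly, and their parameters converge weak-$*$. The limit $(P^*,Z^*)$ satisfies the hypotheses of Lemma \ref{lem:uc}, since $K$ is convex and $\mu_j(t_j)\ge\varepsilon$. We may also assume $\tht_j(t_j)\rightharpoonup\vartheta$ in $L^2$. This convergence is strong in $\|\cdot\|_{-2}$, so $\vartheta\ne0$.

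Lemma \ref{lem:observe} with $\delta=0$ gives $\iint\vartheta\cdot g(P^*)Z^*\chi=0$ for all $\chi\in C_c^\infty(\Omega\times(-1,0))$. As $Z^*>0$, for almost every $x$ we have
\[
\vartheta_1(x)f(P^*(x,t))=\vartheta_2(x)\qquad(-1<t<0).
\]
Where $\vartheta(x)\neq0$, this makes $P^*(x,\cdot)$ constant on $(-1,0)$, contradicting Lemma \ref{lem:uc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\delta=0$, $\omega=1+\int_0^t\rho$ and $\omega\sigma=\rho$. Also $\int_0^\infty\sigma^2\le\int_0^\infty\omega'/\omega^2\le1$.

Suppose first that $\int_0^\infty\rho=\infty$, and fix $\eta>0$. Since $\tht$ is bounded in $L^2$ and $H^2_N$ is dense, there is $\varepsilon>0$ such that $2\ip{\tht}{v}\le\eta$ whenever $\|\tht\|_{-2}\le\varepsilon$. At all other large times, Lemma \ref{lem:Phi} gives
\[
J\ge\min\{\Phi(\varepsilon),\Phi(\mu)\}\ge\Phi(\varepsilon)\Phi(\mu)\ge\Phi(\varepsilon)\rho/B .
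\]
So $2\rho\ip{\tht}{v}\le\eta\rho+C_\eta J$ for all large $t$, where $C_\eta$ denotes a constant independent of time. Since $\int_1^TJ\le2+\int_0^T\mathcal D$, Eq \eqref{eq:energy} yields
\[
\omega(T)\|\tht(T)\|^2+c\int_0^T\omega\mathcal D\le\eta\,\omega(T)+C_\eta+C_\eta\int_0^T\mathcal D .
\]
Because $\omega\to\infty$, the last term is at most a constant plus $\frac c2\int_0^T\omega\mathcal D$. Divide by $\omega(T)$, let $T\to\infty$, and then let $\eta\to0$. As $\omega(T-1)\ge\omega(T)/2$, we obtain
\begin{equation}\label{eq:limits}
\|\tht(T)\|\to0,\qquad \int_{T-1}^T\mathcal D\to0 .
\end{equation}
Boundedness of $\tht$ extends the first limit to $L^p$.

If instead $\int_0^\infty\rho<\infty$, the right side of Eq \eqref{eq:energy} is bounded, and the second limit in Eq \eqref{eq:limits} still holds. In both cases the time translates of $e=by$ and $z=D\xi$ tend to zero as distributions. These functions are bounded solutions of heat equations with bounded sources, so they are uniformly H\"older continuous on $\overline\Omega\times[1,\infty)$. Hence they tend to zero uniformly.

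It remains to check the three cases. In (a), suppose $\mu(t_j)\to0$ with $t_j\to\infty$. A limit of the shifted drives has $P$ independent of time on $[-1,0]$. By the prey equation so is $Z$, and the limit is a steady state, which is excluded. Thus $\liminf\mu>0$, and the bound on $\rho$ holds. In (b) and (c) the bound holds with $B=1/\Phi(\varepsilon)$ and $B=1$, respectively. In (c), boundedness of $P_{tt}$ implies $\limsup\mu>0$. Since $\mu$ is Lipschitz on $[1,\infty)$, we get $\int_0^\infty\rho=\infty$ in both (b) and (c).
\end{proof}

\section{Synchronization by Sampling Imperfect Images}\label{sec:noise}

So far the phytoplankton has been known exactly. Suppose now that frames arrive at intervals $\Delta t$, with pixels of diameter $\Delta x$ and measurement error at most $\delta_0$. Suppose also that clouds hide an area of at most $a_0$ in each frame. Fill the hidden pixels arbitrarily, clip to $[p_0,R]$, and hold each frame until the next arrives. Since $P$ is Lipschitz by Lemma \ref{lem:drive}, the resulting data satisfy
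\[
\|Q-P\|\le C\big(\delta_0+\Delta x+\Delta t+\sqrt{a_0}\big).
\]
A bound in terms of $\delta$ thus covers all four defects. To obtain a rate, we assume that the prey oscillates at every location: there are $\tau,\varepsilon>0$ with
\begin{equation}\label{eq:osc}
\max_{[t,t+\tau]}P(x,\cdot)-\min_{[t,t+\tau]}P(x,\cdot)\ge\varepsilon\qquad(x\in\Omega,\ t\ge0).
\end{equation}

\begin{theorem}\label{thm:rate}
Let a drive satisfy Eq \eqref{eq:osc}, and let $\|\theta-\theta_0\|_s\le B$ with $0<s\le2$. Choose
\[
\sigma(t)=\max\Big\{\frac{2}{2+t},\ \delta^{4/(s+4)}\Big\}.
\]
Then for all $t\ge0$,
\[
\|\hat k-k\|+\|\hat m-m\|+\|\hat P-P\|+\|\hat Z-Z\|\le C\Big((1+t)^{-s/4}+\delta^{s/(s+4)}\Big),
\]
where $C$ depends only on the a priori data, the gains, $\tau$, $\varepsilon$, $s$ and $B$.
\end{theorem}

Parameters with jumps across smooth interfaces are included when $s<1/2$. For exact data, the response does not need to know $s$.

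\begin{proof}
First, $Z\ge c$. Indeed, if $Z$ is small at one point at time $t_0$, then by Lemma \ref{lem:drive} it is small everywhere, and afterwards it grows at rate at most $k_1$. Comparison with logistic ODEs then gives $|P-1|<\varepsilon/2$ on $[t_0+T_0,t_0+T_0+\tau]$, provided $T_0$ is a large constant and $Z(\cdot,t_0)$ is below a small constant. This contradicts Eq \eqref{eq:osc}.

Let $I=[t-\tau,t]$ with $t\ge\tau$. By Eq \eqref{eq:osc} and $|P_t|\le C$, for each $x$ there are two subintervals of length $c$ between which the values of $P(x,\cdot)$ differ by at least $\varepsilon/2$. Let $\phi\ge0$ be a smooth time cutoff of fixed shape, vanishing near the ends of $I$ and equal to $1$ outside a set of length $c/2$. Write $g=g(P)$. The matrix $G(x)=\int_I\phi\,gg^{\mathsf T}$ satisfies
\[
\det G=\frac12\int_I\int_I\phi(t')\phi(t'')\big(b(x,t')-b(x,t'')\big)^2dt'dt''\ge c .
\]
Given $w\in(H^2_N)^2$, put $\chi=\phi Z^{-1}g\cdot G^{-1}w$, so that $\int_IgZ\chi=w$.

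For $p>\max\{n,2\}$, functions in $W^{2,p}$ with zero normal derivative are bounded multipliers of $H^2_N$, and this class is closed under smooth composition. Lemma \ref{lem:drive} therefore gives $\|\chi\|_{C^2(I;H^2_N)}\le C\|w\|_2$. By Lemma \ref{lem:observe} and duality, $\|\tht(t)\|_{-2}^2\le C\int_I(\mathcal D+\sigma^2+\delta^2)$. Since $\omega$ varies by at most a factor $e^\tau$ on $I$,
\begin{equation}\label{eq:coercive}
\int_0^T\omega\|\tht\|_{-2}^2\le C+C\int_0^T\omega(\mathcal D+\sigma^2+\delta^2).
\end{equation}

Interpolation and Young's inequality give, for any $\eta>0$,
\begin{align*}
2\sigma\ip{\tht}{v}&\le2B\sigma\|\tht\|_{-2}^{s/2}\|\tht\|^{1-s/2}\le\eta\|\tht\|_{-2}^2+\tfrac12\sigma\|\tht\|^2+C_\eta\sigma^{1+s/2},\\
C\delta\|\tht\|&\le\tfrac12\sigma\|\tht\|^2+C\delta^2/\sigma .
\end{align*}
Each of $\sigma^2$, $\delta^2$ and $\delta^2/\sigma$ is at most $\sigma^{1+s/2}$. Insert these bounds and Eq \eqref{eq:coercive} into Eq \eqref{eq:energy}, with $\eta$ small. Writing $\Lambda=\omega\sigma^{s/2}$, we obtain
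\[
\omega(T)\|\tht(T)\|^2+c\int_0^T\omega\mathcal D\le C+C\int_0^T\sigma\Lambda .
\]
Now $\sigma'\ge-\sigma^2/2$, so $\Lambda'\ge\sigma\Lambda/2$, and $\Lambda(0)=1$. The right side is thus at most $C\Lambda(T)$, which proves $\|\tht\|^2\le C\sigma^{s/2}$.

Finally, Eqs \eqref{eq:V} and \eqref{eq:speed} give $(\omega V)'\le-\omega V+C\Lambda+C\omega\mathcal D$. As $\Lambda$ is increasing, integration yields $\omega V\le C\Lambda$, that is, $V\le C\sigma^{s/2}$.
\end{proof}

The exponent of $\delta$ cannot be improved, even with access to the entire infinite record. We show this near constant parameters with
\begin{equation}\label{eq:cycle}
0<\frac{mh}{k-m}<\frac{1-h}{2}.
\end{equation}
The benchmark values $k=2$, $m=0.6$, $h=0.4$ of \cite{M02,KB13} satisfy this condition. Under Eq \eqref{eq:cycle}, the kinetic ODE of Eq \eqref{eq:drive} has an orbitally asymptotically stable limit cycle in the positive quadrant \cite{C81,KF88}.

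\begin{theorem}\label{thm:lower}
Let $\Omega$ be a box, and let $\theta_0=(k,m)$ be a constant in the interior of $K$ that satisfies Eq \eqref{eq:cycle}. Take $R$ large enough that the points of the limit cycle are admissible initial data. Fix $0<s\le2$ and $B>0$. There are $\tau,\varepsilon,c>0$ such that, for every small $\delta>0$, two drives satisfy the hypotheses of Theorem \ref{thm:rate} and
\[
\sup_{t\ge0}\|P^+-P^-\|\le\delta,\qquad \|\theta^+-\theta^-\|\ge c\,\delta^{s/(s+4)} .
\]
Hence any estimate computed from the data $Q=P^+$ has error at least $\frac c2\delta^{s/(s+4)}$ for one of the two drives.
\end{theorem}

\begin{proof}
Let the first side of the box be $(0,L)$, and let $N$ be a large multiple of $\pi/L$. Put
\[
\theta^\pm=\big(k,\ m\pm a_N\cos Nx_1\big),\qquad a_N=c_0N^{-s},
\]
with $c_0$ so small that $\|\theta^\pm-\theta_0\|_s\le B$. Start both drives from the same constant state on the limit cycle. By uniqueness they depend only on $x_1$ and $t$, extend to even $2\pi/N$-periodic functions of $x_1$, and are translates of one another by $\pi/N$.

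The differences $p=P^+-P^-$ and $q=Z^+-Z^-$ therefore contain only the modes $\cos jNx_1$ with $j$ odd. So $\|\nabla p\|\ge N\|p\|$ and $\|\nabla q\|\ge N\|q\|$. Subtracting the equations and using Lemma \ref{lem:drive},
\[
\|p\|'\le-(dN^2-C)\|p\|+C\|q\|,\qquad \|q\|'\le-(N^2-C)\|q\|+C\|p\|+Ca_N .
\]
Both differences vanish initially. For large $N$ it follows that
\[
\sup_t\|p\|\le CN^{-2}\sup_t\|q\|,\qquad \sup_t\|q\|\le CN^{-2}\big(\sup_t\|p\|+a_N\big).
\]
Hence $\sup_t\|p\|\le CN^{-s-4}$, whereas $\|\theta^+-\theta^-\|\ge cN^{-s}$. Choosing the least $N$ with $CN^{-s-4}\le\delta$ gives both inequalities.

It remains to verify Eq \eqref{eq:osc}. For $t\ge0$, the gradient bound and periodicity place each drive within $C/N$ of its spatial mean. The mean thus solves the kinetic ODE up to a forcing of size $O(1/N)$. By Gronwall's inequality it lies within $Ca_N$ of the cycle at $t=0$. An asymptotically stable cycle is stable under small persistent perturbations, so as $N\to\infty$ the mean stays within $o(1)$ of the cycle for all $t\ge0$. Let $\tau$ be the period. On each interval of length $\tau$, Gronwall's inequality shows that the drive is uniformly within $o(1)$ of a solution on the cycle. So Eq \eqref{eq:osc} holds with $\varepsilon$ equal to half the range of $P$ on the cycle.
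\end{proof}

\section{Conclusion}

We have proved that phytoplankton data alone can autosynchronize a response system with the plankton model of \cite{KB13}. The result holds for bounded measurable parameters, any ratio of diffusivities, and any initial guess within the a priori bounds. With a gated leakage, both densities synchronize along every trajectory, and both parameters are recovered unless the trajectory approaches the set of steady states.

We then treated imperfect data. When the prey oscillates everywhere, sensor noise, finite pixels, finite frame rates and small clouds cause an error of order $\delta^{s/(s+4)}$. For data errors measured in $L^2$, no estimator does better in the worst case.

Some limitations remain. The theorems concern Eqs \eqref{eq:response}--\eqref{eq:update}, and do not decide whether the particular update laws simulated in \cite{KB13} converge. The gate in case (c) of Theorem \ref{thm:main} comes from a compactness argument, unlike the explicit choices in cases (a) and (b) and in Theorem \ref{thm:rate}. The gain thresholds are likely to be conservative, and we report no simulations. Finally, clouds and gaps between frames enter only as noise. We have not proved exact recovery under extensive moving cloud cover, which is observed numerically in \cite{KB17}, or from widely spaced frames.

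\begin{thebibliography}{99}\small

\bibitem{AOT14} A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24 (2014).

\bibitem{BSDR97} J. Baumeister, W. Scondo, M. A. Demetriou, I. G. Rosen, On-line parameter estimation for infinite-dimensional dynamical systems, SIAM J. Control Optim. 35 (1997).

\bibitem{BCGY09} A. Benabdallah, M. Cristofol, P. Gaitan, M. Yamamoto, Inverse problem for a parabolic system with two components by measurements of one component, Appl. Anal. 88 (2009).

\bibitem{BK16} R. Boiger, B. Kaltenbacher, An online parameter identification method for time dependent partial differential equations, Inverse Problems 32 (2016); arXiv:1506.00658.

\bibitem{C81} K.-S. Cheng, Uniqueness of a limit cycle for a predator-prey system, SIAM J. Math. Anal. 12 (1981).

\bibitem{E00} L. Escauriaza, Carleman inequalities and the heat operator, Duke Math. J. 104 (2000).

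\bibitem{EV03} L. Escauriaza, S. Vessella, Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients, Contemp. Math. 333 (2003).

\bibitem{FG92} D. G. de Figueiredo, J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, Comm. Partial Differential Equations 17 (1992).

\bibitem{H67} B. Halpern, Fixed points of nonexpanding maps, Bull. Amer. Math. Soc. 73 (1967).

\bibitem{H81} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer (1981).

\bibitem{IK84} P. A. Ioannou, P. V. Kokotovi\'c, Instability analysis and improvement of robustness of adaptive control, Automatica 20 (1984).

\bibitem{KAN26} B. Kaltenbach, C. Aarset, T. T. N. Nguyen, Data assimilation via model reference adaptation for linear and nonlinear dynamical systems, arXiv:2602.10920 (2026).

\bibitem{KN21} B. Kaltenbacher, T. T. N. Nguyen, A model reference adaptive system approach for nonlinear online parameter identification, Inverse Problems 37 (2021); arXiv:2012.09908.

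\bibitem{KBP20} C. Kitsos, G. Besan\c{c}on, C. Prieur, High-gain observer design for some semilinear reaction-diffusion systems: a transformation-based approach, 59th IEEE Conference on Decision and Control (2020).

\bibitem{KB13} S. Kramer, E. Bollt, Spatially dependent parameter estimation and nonlinear data assimilation by autosynchronization of a system of partial differential equations, Chaos 23 (2013); arXiv:1204.6009.

\bibitem{KB17} S. Kramer, E. Bollt, An observer for an occluded reaction-diffusion system with spatially varying parameters, Chaos 27 (2017); arXiv:1702.07693.

\bibitem{KF88} Y. Kuang, H. I. Freedman, Uniqueness of limit cycles in Gause-type models of predator-prey systems, Math. Biosci. 88 (1988).

\bibitem{K10} P. K\"ugler, Online parameter identification without Ricatti-type equations in a class of time-dependent partial differential equations: an extended state approach with potential to partial observations, Inverse Problems 26 (2010).

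\bibitem{LYC26} X. Luo, M. Yamamoto, J. Cheng, Inverse source problems with reduced interior data for a coupled reaction-diffusion system, arXiv:2603.28350 (2026).

\bibitem{MT92} R. Marino, P. Tomei, Global adaptive observers for nonlinear systems via filtered transformations, IEEE Trans. Automat. Control 37 (1992).

\bibitem{MSW26} V. R. Martinez, S. Strikwerda, X. Wan, Excitation and identifiability in the 2D Navier-Stokes equations, arXiv:2609.31230 (2026).

\bibitem{M02} A. B. Medvinsky, S. V. Petrovskii, I. A. Tikhonova, H. Malchow, B.-L. Li, Spatiotemporal complexity of plankton and fish dynamics, SIAM Review 44 (2002).

\bibitem{P96} U. Parlitz, Estimating model parameters from time series by autosynchronization, Phys. Rev. Lett. 76 (1996).

\bibitem{PC90} L. M. Pecora, T. L. Carroll, Synchronization in chaotic systems, Phys. Rev. Lett. 64 (1990).

\end{thebibliography}

\end{document}
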